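\documentclass{article}

\usepackage{amsthm, amsmath, amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{thmcoro}[thm]{Corollary}
\newtheorem{define}{Definition}[section]
\newtheorem{lemma}[define]{Lemma}

\newcommand{\bh}{\widetilde{\alpha}}
\newcommand{\eps}{\varepsilon}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}

\title{Hamilton cycles, bipartite holes and small obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for Hamiltonicity in graphs without a large bipartite hole. No assumption is made on the degrees.

In detail, for every $\eps>0$ there is $\gamma>0$ with the following property. If an $n$-vertex graph has no $(s,t)$-bipartite-hole, where $s\le\gamma n$ and $t\le(\frac12-\eps)n$, then it is Hamiltonian if and only if every $s$ of its vertices lie on a common cycle. The constant $\frac12$ and the number $s$ of vertices tested are both best possible. The case $s=1$ is the asymptotic form of Dirac's theorem. The result also contains the Hamiltonicity of expanders, and lowers the expansion factor needed there from a large constant to $2$.

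The same characterisation holds for edge-disjoint Hamilton cycles, and there is a version for digraphs. We deduce that Hamiltonicity can be decided in time $2^{O(s)}n^{O(1)}$ in the graphs above, and we estimate the probability that a sparse random graph fails to have $k$ edge-disjoint Hamilton cycles.
\end{abstract}

\section{Introduction and statement of results}

Deciding whether a graph has a Hamilton cycle is NP-complete, and most of what is known takes the form of sufficient conditions. The model is Dirac's theorem \cite{dirac}: a graph on $n\ge3$ vertices is Hamiltonian if its minimum degree $\delta(G)$ is at least $n/2$. McDiarmid and Yolov \cite{MY} extended it using the following notion.

\begin{define}
An \emph{$(s,t)$-bipartite-hole} is a pair of disjoint vertex sets, of sizes $s$ and $t$, with no edge between them. The \emph{bipartite-hole-number} $\bh(G)$ is the least value of $s+t-1$ over positive integers $s,t$ for which $G$ has no such hole.
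\end{define}

\begin{thm}[McDiarmid and Yolov]\label{thm:MY}
If $G$ has at least $3$ vertices and $\delta(G)\ge\bh(G)$, then $G$ is Hamiltonian.
\end{thm}

This condition forces the average degree to be at least $\sqrt n-1$, and it is far from necessary. So we ask what can still prevent a Hamilton cycle once large holes are excluded. One obstruction is a small set of vertices through which no cycle passes. Our main theorem says that there is no other.

\begin{thm}\label{thm:main}
For every $0<\eps<\frac12$ there is $\gamma=\gamma(\eps)>0$ such that the following holds. Let $G$ be an $n$-vertex graph with no $(s,t)$-bipartite-hole, where $1\le s\le\gamma n$ and $1\le t\le(\frac12-\eps)n$. Then $G$ is Hamiltonian if and only if every $s$ vertices of $G$ lie on a common cycle.
\end{thm}

The hypothesis says roughly that any $s$ vertices together have more than $n/2$ neighbours. For $s=1$ it reads $\delta(G)\ge n-t$. For $s$ linear in $n$ it allows graphs of bounded degree and large girth.

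The theorem is sharp in two ways. First, let $n=2a+1$. The graph $K_{a,a+1}$ has no $(1,a+1)$-bipartite-hole and is not Hamiltonian, although any $a$ of its vertices lie on a cycle when $a\ge2$. So $\frac12$ cannot be increased. Second, let $s\ge3$, and join $s-1$ new independent vertices to the same $s-1$ vertices of a large clique. This graph has no $(s,s)$-bipartite-hole and is not Hamiltonian, although any $s-1$ of its vertices lie on a cycle.

Taking $\eps=\frac14$ and $K=1/\gamma$ gives a statement about all graphs. Its first part is trivial when $n<K\bh(G)$.

\begin{thmcoro}\label{cor:all}
There is a constant $K$ such that a graph $G$ on $n\ge3$ vertices is Hamiltonian if and only if every set of at most $K\bh(G)$ vertices lies on a cycle. If $n\ge K\bh(G)$, it is enough to test sets of $\lceil\bh(G)/2\rceil$ vertices.
\end{thmcoro}

From now on $\gamma=\gamma(\eps)$ is a sufficiently small constant, the same in every statement. We write $N[U]$ for the set consisting of $U$ and its neighbours, and put $N(U)=N[U]\setminus U$. The local condition in Theorem~\ref{thm:main} can be replaced by the expansion condition from P\'osa's work on random graphs \cite{posa}.

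\begin{thm}\label{thm:posa}
Let $G$, $s$ and $t$ be as in Theorem~\ref{thm:main}. If $|N(U)|\ge2|U|$ for every set $U$ of fewer than $s$ vertices, then $G$ is Hamiltonian.
\end{thm}

Theorem~\ref{thm:main} is the case $k=1$ of a result on edge-disjoint cycles.

\begin{thm}\label{thm:disjoint}
Let $k,s,t$ be positive integers with $ks\le\gamma n$ and $t\le(\frac12-\eps)n$, and let $G$ be an $n$-vertex graph with no $(s,t)$-bipartite-hole. Then $G$ has $k$ edge-disjoint Hamilton cycles if and only if, for every set of $s$ vertices, there are $k$ edge-disjoint cycles each containing that set.
\end{thm}

McDiarmid and Yolov proved that $\delta(G)\ge k\bh(G)+3(k-1)$ forces $k$ edge-disjoint Hamilton cycles, and asked whether this can be relaxed. For graphs of large order the product can be replaced by a sum.

\begin{thmcoro}\label{cor:degree}
If $n\ge Kk\bh(G)$ and $\delta(G)\ge\bh(G)+2(k-1)$, then $G$ has $k$ edge-disjoint Hamilton cycles.
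\end{thmcoro}

Our proof works for digraphs. There an $(s,t)$-bipartite-hole is a pair of disjoint sets $S$, $T$ of sizes $s$, $t$ with no arc from $S$ to $T$, and paths and cycles are directed.

\begin{thm}\label{thm:digraph}
Let $k,s,s',t$ be positive integers with $k\max(s,s')\le\gamma n$ and $t\le(\frac12-\eps)n$. Let $D$ be an $n$-vertex digraph with no $(s,t)$-bipartite-hole and no $(t,s')$-bipartite-hole. Then $D$ has $k$ arc-disjoint Hamilton cycles if and only if, for every set of $s+s'-1$ vertices, there are $k$ arc-disjoint cycles each containing that set.
\end{thm}

We end with two applications. The first was proved in \cite{MY} under the stronger assumptions that $p\sqrt n/(k\log n)\to\infty$ and $p$ is bounded away from $1$.

\begin{thm}\label{thm:random}
Let $0<p=p(n)<1$ and let $k=k(n)$ be a positive integer. If $pn/(k\log n)\to\infty$, then the probability that $G(n,p)$ does not have $k$ edge-disjoint Hamilton cycles is $(1-p)^{(1+o(1))n}$.
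\end{thm}

\begin{thm}\label{thm:algorithm}
Fix $0<\eps<\frac12$. There is a deterministic algorithm which, given a positive integer $s$ and an $n$-vertex graph $G$ with no $(s,\lfloor(\frac12-\eps)n\rfloor)$-bipartite-hole, decides in time $2^{O(s)}n^{O(1)}$ whether $G$ is Hamiltonian.
\end{thm}

\section{Related work}

Theorem~\ref{thm:MY} is a relative of the Chv\'atal--Erd\H{o}s theorem \cite{CE}. Dragani\'c, Munh\'a Correia and Sudakov \cite{DMS} extended it to pancyclicity. Hu, Li and Liu \cite{HLL} showed that the least minimum degree forcing $k$ edge-disjoint Hamilton cycles when $\bh(G)\le a$ is $\Theta(a+k+ak/\log(k+2))$. Thus the assumption on $n$ in Corollary~\ref{cor:degree} cannot be dropped.

The closest earlier result concerns sparse graphs. An $n$-vertex graph with $n\ge3$ is a \emph{$C$-expander} if $|N(U)|\ge C|U|$ whenever $|U|<n/2C$, and any two disjoint sets of at least $n/2C$ vertices are joined by an edge. Improving on Hefetz, Krivelevich and Szab\'o \cite{HKS}, and settling a conjecture of Krivelevich and Sudakov, Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov \cite{DMMPS} proved the following.

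\begin{thm}\label{thm:expander}
For all sufficiently large $C$, every $C$-expander is Hamiltonian.
\end{thm}

We do not use this theorem. It follows from Theorem~\ref{thm:posa} with $s=t=\lceil n/2C\rceil$ (if $n\le2C$ the graph is complete). Our results go beyond it in three ways: one side of a hole may contain almost half of the vertices, the condition on small sets is necessary as well as sufficient, and digraphs are included. The recent theorems of Brada\v{c} and Janzer \cite{BJ} and M\"uyesser \cite{Muy} allow much weaker expansion. They concern regular graphs of at least polylogarithmic degree, and are not comparable with ours.

In random graphs it is a familiar phenomenon that only local obstructions matter. Examples are the hitting time theorem \cite{AKS,Bol} and the theorem of Alon and Krivelevich \cite{AK} on the probability of non-Hamiltonicity, which is sharper than Theorem~\ref{thm:random} when $k=1$. Anastos and Frieze \cite{AF} found the circumference of $G(n,c/n)$, for large $c$, by solving a path covering problem on a small exceptional set. Our Lemma~\ref{lem:residue} is a deterministic counterpart of that idea. The threshold $\frac12$ appears in the resilience theorems of Lee and Sudakov \cite{LS} and Montgomery \cite{Mon2}, where the graph lies inside a random graph or digraph. On the algorithmic side, Hamiltonicity is fixed-parameter tractable in the independence number \cite{FGJKSS}.

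The proof borrows several ideas. We grow trees by the method of Friedman and Pippenger \cite{FP}, with Johannsen's observation that leaves can be removed again (see \cite{Mon1,DKN}). Our networks follow Pippenger's recursive construction of superconcentrators \cite{Pip}, and Lemma~\ref{lem:thin} uses dependent random choice \cite{FS}. The general plan is absorption \cite{RRS}, with flexible matchings as in \cite{Mon1} and a cascade of levels as in \cite{Morris}. The switch in Lemma~\ref{lem:switch} is a directed form of the comparison gadget of Hyde, Morrison, M\"uyesser and Pavez-Sign\'e \cite{HMMP}. Apart from Hall's theorem, the minimax theorem and standard concentration bounds, the proofs of our structural results are self-contained.

\section{Trees and networks}\label{sec:networks}

Digraphs have no loops or parallel arcs, but opposite arcs are allowed. An out-neighbour of a set $U$ is a vertex receiving an arc from $U$, and it may lie in $U$. We write $N^+(U)$ for the set of these, and define $N^-(U)$ similarly. A \emph{linear forest} is a disjoint union of paths, some of which may be single vertices.

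\begin{define}
An $n$-vertex digraph is \emph{$(m,\eps)$-broad} if every set of $m$ vertices has at least $(\frac12+\eps)n$ out-neighbours and at least $(\frac12+\eps)n$ in-neighbours.
\end{define}

Fix $\eps$, and put $\beta=\eps/1000$, $\eta=\eps/16$ and $\tau=2^{-12}$. Constants implied by $O(\cdot)$ depend only on $\eps$. Let $\rho_0$ be large in terms of $\eps$, let $\gamma_0$ be small in terms of $\eps$ and $\rho_0$, and let $n$ be large in terms of all of these. Put
\[
N_0=\lfloor n/\rho_0\rfloor,\qquad m=\lfloor\gamma_0n\rfloor .
\]
Until the end of the proof of Lemma~\ref{lem:extend}, $D$ is an $(m,\eps)$-broad digraph on a set $V$ of $n$ vertices.

It will be easy to cover most of $D$ by $N_0$ paths. The work lies in setting aside a small set that can join any such paths into a cycle.

\begin{lemma}\label{lem:absorb}
For every set $Y$ of at most $\beta n$ vertices there is a set $\Lambda\subseteq V\setminus Y$ with $|\Lambda|\le\beta n$, containing disjoint sets $Q^-$, $Q^+$ of at least $3N_0$ vertices each, such that:
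\begin{itemize}
\item[(a)] every set of $m$ vertices has more than $N_0$ out-neighbours in $Q^+$ and more than $N_0$ in-neighbours in $Q^-$;
\item[(b)] given any $N_0$ disjoint paths from $Q^-$ to $Q^+$ with no inner vertex in $\Lambda$, there is a cycle whose vertex set consists of $\Lambda$ and the vertices of these paths.
\end{itemize}
\end{lemma}

Joining $N$ paths directly will cost $O(N\log^2n)$ vertices, which is too many when $N$ is linear in $n$. So we first show how to turn $N$ paths into at most $0.7N$ paths at a cost of $\sqrt{nN}$ vertices. These costs form a geometric series. This section provides the tools, and the next one proves Lemma~\ref{lem:absorb}.

\begin{lemma}\label{lem:sample}
Let $W\subseteq V$ with $|W|\ge(1-\beta)n$. Given at most six sizes, each at least $N_0$ and with sum at most $|W|$, there are disjoint subsets of $W$ of these sizes with the following property. For each of them, say $P$, every set of $m$ vertices has at least $(\frac12+\frac\eps2)|P|$ out-neighbours in $P$, and at least as many in-neighbours in $P$.
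\end{lemma}

\begin{proof}
Choose the subsets uniformly at random. Each $m$-set has at least $(\frac12+\frac{3\eps}4)|W|$ out-neighbours in $W$, and likewise for in-neighbours. By Hoeffding's inequality the probability of failure is at most $12\binom nm e^{-\eps^2N_0/8}$, which is less than $1$ since $\gamma_0$ is small.
\end{proof}

Fix $Y$ as in Lemma~\ref{lem:absorb}. Apply Lemma~\ref{lem:sample} in $V\setminus Y$ to get sets $Q^-,Q^+$ of size $4N_0$ and sets $P^+,P^-,K_1,K_2$ of size $\lfloor n/5\rfloor$.

There is a matching of arcs from $K_1$ to $K_2$ which misses at most $m$ vertices of each set. Indeed, let $S\subseteq K_1$. If $m\le|S|\le|K_1|/2$ then $S$ has more than $|S|$ out-neighbours in $K_2$. If $|S|>|K_1|/2$ then fewer than $m$ vertices of $K_2$ lack an in-neighbour in $S$. So the defect form of Hall's theorem applies. Fix such a matching.

Next choose a maximal pair $(E^+,E^-)$ of subsets of the union of our six sets such that, for both signs,
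\[
|E^\pm|\le3m\quad\text{and}\quad |N^\pm(E^\pm)\cap P^\pm\setminus(E^+\cup E^-)|\le30|E^\pm|.
\]
A set of $m$ vertices has about $n/10$ or more neighbours of each kind in $P^\pm$, so $|E^\pm|<m$. Delete $E^+\cup E^-$ from the six sets, keeping their names, and let $\Omega$ be their union. By maximality,
\begin{equation}\label{eq:expand}
|N^\pm(U)\cap P^\pm|\ge30|U|\quad\text{for all }U\subseteq\Omega\text{ with }|U|\le2m.
\end{equation}
The sets $Q^\pm$ have at least $3N_0$ vertices and satisfy part (a) of Lemma~\ref{lem:absorb}.

We build $\Lambda$ by putting vertices of $\Omega$ \emph{into use}, starting with $Q^-\cup Q^+$. We shall check at the end that at most $2\beta n$ vertices are in use at any time, and we assume this until then. An arc of the fixed matching is \emph{spare} if both its ends are in $\Omega$ and not in use. There are always at least $n/6$ spare arcs, and:

\begin{itemize}
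\item[$(*)$] For every $m$-set $U$, at least a fraction $\frac12+4\eta$ of the spare arcs have their tail in $N^+(U)$. The same is true with head in place of tail, with $N^-$ in place of $N^+$, and with both changes.
\end{itemize}

New vertices come either from spare arcs or from the following operations.

\begin{lemma}\label{lem:grow}
We can carry out any sequence of operations of these two kinds.
\begin{itemize}
\item[(i)] Take a vertex $x$ in use with fewer than $30$ children. Put into use a new out-neighbour of $x$ in $P^+$ (an \emph{out-child} of $x$), or a new in-neighbour of $x$ in $P^-$ (an \emph{in-child}). We decide which of the two kinds is added.
\item[(ii)] Release a child which has no children of its own.
\end{itemize}
\end{lemma}

\begin{proof}
The two pools are disjoint, so by symmetry we consider only out-children. Let $F$ be the set of vertices of $P^+$ not in use, and let $d(v)$ be $30$ minus the number of out-children of $v$. We maintain
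\[
f(U):=|N^+(U)\cap F|-\sum_{u\in U}d(u)\ge0\quad\text{for all }U\subseteq\Omega\text{ with }|U|\le2m.
\]
This holds at first by \eqref{eq:expand}. Releasing a child of $x$ preserves it, since every set containing $x$ gains an out-neighbour in $F$.

Call $U$ tight if $|U|\le2m$ and $f(U)=0$. A set of $m$ vertices has more than $60m$ out-neighbours in $F$, so tight sets have fewer than $m$ vertices. As $f$ is submodular, the union of two tight sets is therefore tight. Let $U^*$ be the union of all tight sets not containing $x$. Since $f(U^*\cup\{x\})\ge0$ and $d(x)\ge1$, some out-neighbour $y\in F$ of $x$ is not in $N^+(U^*)$. Make $y$ a child of $x$. The value of $f$ does not fall on sets containing $x$ or on tight sets not containing $x$. On other sets it falls by at most $1$.
\end{proof}

In the constructions below, the given sets consist of vertices in use. We count children at the end of Section~\ref{sec:absorb}.

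\begin{lemma}\label{lem:connect}
Given disjoint sets $A$, $B$ of the same size $h$, we can find $h$ disjoint paths from $A$ to $B$ whose inner vertices are new and number $O(h\log(2n/h))$.
\end{lemma}

\begin{proof}
Suppose that $j$ vertices of each set are not yet joined. Grow binary trees of depth $\max(0,\lceil\log_2(m/j)\rceil)$ from all of them, using out-children for $A$ and in-children for $B$. On each side there are at least $m$ leaves. By $(*)$, some spare arc has its tail dominated by a leaf on the side of $A$, while its head dominates a leaf on the side of $B$. This gives a path with $O(\log(2n/j))$ inner vertices. Release the other new vertices of the trees, and repeat. Summing over $j\le h$ gives the bound.
\end{proof}

The trees in this proof have about $m$ vertices in total, even when $h$ is tiny. To build a network on a few terminals we must discard nearly all of their leaves while keeping many different connections available. The next lemma does this. It needs no bound on the degrees.

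\begin{lemma}\label{lem:thin}
There is $\sigma=\sigma(\eps)>0$ with the following property. Let a bipartite graph have parts $P$ and $K$, where $P$ is a union of at most $N$ disjoint blocks of size $M$, and $NM\ge m/\sigma$. Suppose that every $m$ vertices of $P$ have at least $(\frac12+4\eta)|K|$ neighbours. Call a union of $\lceil\tau N\rceil$ blocks a \emph{team}.

Then there is a set $Z\subseteq P$ of size $O(N)$, and a random pair $(c,L)$ with $c$ uniform on $K$, $L\subseteq P$ and $|L|=O(M^{1/10})$, such that for every team $S$
\[
\mathbb P\bigl(c\text{ has a neighbour in }S\cap(Z\cup L)\bigr)\ge\tfrac12+\eta .
\]
\end{lemma}

\begin{proof}
Put $\nu=NM$, $j=\lceil11/\eta\rceil$ and $\sigma=\frac12(\tau/2)^j$. There are at most $2^N$ teams, each of size at least $\tau\nu$.

Form $Z$ by drawing vertices of $P$ independently and uniformly. For a team $S$, let $T_S$ be the set of vertices of $K$ with no neighbour in $S\cap Z$. Call $S$ settled if at least half of its vertices have at most $|K|/N$ neighbours in $T_S$. While $S$ is unsettled, each draw has probability at least $\tau/2$ of removing more than $|K|/N$ vertices from $T_S$, and this can happen fewer than $N$ times. By the Chernoff bound, after $O(N)$ draws $S$ is unsettled with probability less than $2^{-N}$. So we may fix $Z$ such that each team $S$ has a subset $S'$ with
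\begin{equation}\label{eq:settled}
|S'|\ge\tau\nu/2\quad\text{and}\quad e(S',T_S)\le M|K|.
\end{equation}

Let $\theta=\theta_0M^{-1/10}$, where $\theta_0>0$ is small in terms of $\eps$. A \emph{list system} gives each $c\in K$ a set $L(c)$ of at most $1/\theta$ of its neighbours. For such a system put $T'_S=\{c\in T_S:S\cap L(c)=\emptyset\}$. We claim that for every distribution $\mu$ on teams there is a list system with
\begin{equation}\label{eq:game}
\mathbb E_\mu|T'_S|\le(\tfrac12-\eta)|K|.
\end{equation}
Given this, the minimax theorem provides a random list system for which $\mathbb E|T'_S|\le(\frac12-\eta)|K|$ for every team $S$. Choosing $c$ independently of it and taking $L=L(c)$ proves the lemma.

To prove the claim, start with empty lists. While some edge $pc$ satisfies $\mu(p\in S',\,c\in T'_S)\ge\theta$, add $p$ to $L(c)$. Each such step lowers $\mu(c\in T'_S)$ by at least $\theta$, so we end with a list system. Suppose that \eqref{eq:game} fails for it. Then the teams with $|T'_S|\ge(\frac12-2\eta)|K|$ have measure at least $\eta$. Condition $\mu$ on these teams. Under the new distribution, every edge $pc$ has
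\[
\pi(p,c):=\mathbb P(p\in S',\,c\in T'_S)\le\theta/\eta .
\]
By \eqref{eq:settled}, the sum of $\pi(p,c)$ over all edges is at most $M|K|$.

Draw teams $S_1,\dots,S_j$ independently from the new distribution. Let $U=S_1'\cap\dots\cap S_j'$, and let $W$ be the set of vertices lying in at least $11$ of the sets $T'_{S_i}$. Counting incidences gives $j|W|+10|K|\ge j(\frac12-2\eta)|K|$, so $|W|\ge(\frac12-3\eta)|K|$. By convexity $\mathbb E|U|\ge2\sigma\nu$. Hence with probability at least $\sigma$ we have $|U|\ge\sigma\nu\ge m$, and then $U$ has at least $\eta|K|$ neighbours in $W$. Therefore
\[
\sigma\eta|K|\le\mathbb E\,e(U,W)\le2^j\sum_{\text{edges }pc}\pi(p,c)^{11}\le2^j(\theta_0/\eta)^{10}|K|,
\]
which is false when $\theta_0$ is small.
\end{proof}

\begin{define}
Let $A$ and $B$ be disjoint vertex sets. Consider a collection of disjoint ordered pairs $(u,v)$ of vertices outside $A\cup B$, where $u$ is called the \emph{entry} and $v$ the \emph{exit}. A \emph{route} is a sequence $a,u_1,v_1,\dots,u_\ell,v_\ell,b$ of distinct vertices, where $a\in A$, $b\in B$, each $(u_i,v_i)$ is one of the pairs, and $au_1,v_1u_2,\dots,v_\ell b$ are arcs.

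The collection is a \emph{network from $A$ to $B$} if, whenever $A'\subseteq A$ and $B'\subseteq B$ have the same size, there are $|A'|$ disjoint routes from $A'$ to $B'$. It is \emph{forward} if $uv$ is an arc for every pair $(u,v)$, and \emph{backward} if $vu$ is an arc for every pair.
\end{define}

In a forward network the routes are paths. A backward network has a different use:
\begin{itemize}
\item[$(**)$] If $A'\subseteq A$ and $B'\subseteq B$ have the same size, then there is a perfect matching of arcs from the set consisting of $A'$ and all exits to the set consisting of $B'$ and all entries.
\end{itemize}
Indeed, take the arcs $au_1,v_1u_2,\dots,v_\ell b$ of the routes, together with $vu$ for each pair on no route.

\begin{lemma}\label{lem:network}
Let $N\le8N_0$ be a power of $2$, and let $A$, $B$ be disjoint sets of size at most $N$. We can build a network from $A$ to $B$, forward or backward as we wish, on $O(N(n/N)^{1/8})$ new vertices. Each vertex receives at most five children in the process.
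\end{lemma}

\begin{proof}
Let $M=2^d$ be the least power of $2$ with $NM\ge m/\sigma$, so that $M\le2n/N$. We regard each spare arc as a pair, with entry and exit named to suit the kind of network required.

We use trees of pairs. The tree at $a\in A$ is grown in $d$ rounds. In each round every current leaf gets two out-children, which are entries. Each of these gets one child, its exit, which is an out-child in the forward case and an in-child in the backward case. The tree at $b\in B$ is symmetric: each leaf gets two in-children, which are exits, and each of these gets its entry as a child. Each tree has $M$ leaves, and all the trees together have at most $16m/\sigma$ new vertices.

Apply Lemma~\ref{lem:thin} with the leaf sets of the trees at $A$ as blocks and the spare arcs as $K$. A leaf is adjacent to a spare arc if it dominates the entry. The hypothesis holds by $(*)$. The same applies to the trees at $B$, where a leaf is adjacent to a spare arc if it is dominated by the exit.

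By a \emph{sample of size $k$} we mean $k$ independent copies of $(c,L)$. We put the sampled arcs into use, keep the leaves in $Z$ and in the sampled sets $L$, and keep the tree paths leading to these leaves. The rest of the trees is released. We always have $k=O(N)$, so a sample keeps $O(NM^{1/10}\log(2M))=O(N(n/N)^{1/8})$ vertices. Say that a terminal \emph{reaches} a sampled arc if one of its kept leaves is adjacent to that arc. By Markov's inequality, with probability at least $2/3$ at most $3k^2/|K|\le\eta k/2$ draws repeat an earlier arc.

\emph{Direct routes.} Grow trees at $A$ and at $B$. Take a sample of size $k=\lceil8N/\eta^2\rceil$, drawing for each $c$ one set $L$ for each side. By Hoeffding's inequality, with probability at least $1-2^{N+1}e^{-\eta^2k/2}>2/3$, every $\lceil\tau N\rceil$ terminals on either side together reach at least $(\frac12+\frac\eta2)k$ of the draws. So we can fix a sample for which any $\lceil\tau N\rceil$ terminals of $A$ and any $\lceil\tau N\rceil$ terminals of $B$ reach at least $\eta k/2\ge N$ distinct arcs in common.

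Given $A'$ and $B'$, we can now choose disjoint routes greedily, each through its own sampled arc, until fewer than $\tau N$ terminals remain on each side. If $\tau N\le1$, none remain and the network is complete. So suppose that $\tau N>1$, in which case $\tau N$ is an integer.

\emph{The remaining terminals.} Grow a second set of trees at $A$, and take a sample of size $k=N/4$. There are at most $(e/\tau)^{\tau N}$ teams, and each reaches fewer than $k/3$ draws with probability at most $e^{-N/72}$. So we can fix a set $C_A$ of at most $N/4$ sampled arcs such that any $\tau N$ terminals of $A$ reach at least $N/16$ of them.

Let $A_0\subseteq A$ be a maximal set of at most $2\tau N$ terminals which reaches at most $|A_0|$ members of $C_A$. Then $|A_0|<\tau N$. By maximality and Hall's theorem, any set of at most $\tau N$ terminals outside $A_0$ can be matched to distinct members of $C_A$ that they reach. Give each $a\in A_0$ a private pair, consisting of an out-child and its exit, and add these pairs to $C_A$. Now $|C_A|\le N/2$, and any fewer than $\tau N$ terminals of $A$ can be routed disjointly into distinct pairs of $C_A$.

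Construct $C_B$ symmetrically. By induction, build a network with parameter $N/2$ from the exits of $C_A$ to the entries of $C_B$. This routes the remaining terminals. Summing over the parameters $N,N/2,\dots$ gives the bound on the size. A terminal receives two children for each of its two trees, and at most one more.
\end{proof}

\section{An absorbing set}\label{sec:absorb}

Forward networks let us join paths, but they leave many of their own vertices uncovered. Backward networks let us collect these vertices into a much smaller number of paths.

\begin{lemma}\label{lem:lanes}
Let $R$ be a set of vertices and $g$ an integer with $1\le g\le\min(|R|,N_0)$. We can put into use a set $L$ of $O(|R|(n/g)^{1/8}\log(n/g))$ new vertices with the following property. It contains disjoint sets $I$, $J$ of a common size $O(g(n/g)^{1/8})$ such that, for every $R'\subseteq R$, the set $L\cup R'$ can be partitioned into $|I|$ paths from $I$ to $J$.
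\end{lemma}

\begin{proof}
Split $R$ into sets $R_1,\dots,R_r$ of size at most $g$, where $r=\lceil|R|/g\rceil$. For each $j\in\{1,\dots,r\}$ take $g$ spare arcs, with tails $T_j$ and heads $H_j$. Let $R_0,R_{r+1},T_{r+1},H_0$ be empty. For $0\le j\le r$, build a backward network $\mathcal N_j$
\[
\text{from }R_j\cup T_{j+1}\text{ to }R_{j+1}\cup H_j .
\]
Choose $h=O(g(n/g)^{1/8})$ with $h\ge g$ so that each $\mathcal N_j$ has at most $h$ pairs. Add spare arcs as extra pairs until $\mathcal N_0$ and $\mathcal N_r$ have $h+g$ pairs and the others have $h$.

Let $\In_j$ consist of $T_{j+1}$ and the exits of $\mathcal N_j$. Let $\Out_j$ consist of $H_j$ and the entries of $\mathcal N_j$. For $1\le j\le r$ we have $|\Out_{j-1}|=|\In_j|=h+g$, and we join $\Out_{j-1}$ to $\In_j$ by Lemma~\ref{lem:connect}. Put $I=\In_0$ and $J=\Out_r$, which both have size $h+2g$. The set $L$ of all new vertices has size $O(rh\log(n/g))$, as required.

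Now let $R'\subseteq R$, and write $R'_j=R'\cap R_j$. For each $j$ discard $|R'_j|$ of the $g$ arcs from $T_j$ to $H_j$, and call their ends $T'_j$ and $H'_j$. The sets $R'_j\cup T'_{j+1}$ and $R'_{j+1}\cup H'_j$ have equal size, so $(**)$ gives a matching in $\mathcal N_j$ for these two sets.

Take these matchings, the arcs from $T_j$ to $H_j$ that were not discarded, and the joining paths. Every vertex of $L\cup R'$ outside $I$ has exactly one incoming arc, and every vertex outside $J$ has exactly one outgoing arc. No arc enters $I$ or leaves $J$. All the arcs and joining paths run forwards in the order
\[
\In_0,\ \Out_0,\ R_1,\ \In_1,\ \Out_1,\ R_2,\ \dots,\ R_r,\ \In_r,\ \Out_r .
\]
So there is no cycle, and we have the required partition.
\end{proof}

\begin{lemma}\label{lem:level}
Let $n/\log^3n\le N\le N_0$, and let $A^-$, $A^+$ be disjoint sets of size at most $4N$. We can put into use a set $L$ of at most $\sqrt{nN}$ new vertices, containing disjoint sets $B^-$, $B^+$ of a common size $N'\le0.7N$, such that the following holds.

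For any $N$ disjoint paths from $A^-$ to $A^+$ which avoid $L$, there are $N'$ disjoint paths from $B^-$ to $B^+$ which cover exactly the vertices of the given paths together with $A^-\cup A^+\cup L$.
\end{lemma}

\begin{proof}
Write $\rho=n/N\ge\rho_0$. Let $Z^-$ and $Z^+$ be the tails and heads of $\lceil N/2\rceil$ spare arcs. Build three forward networks: from $A^+$ to $A^-$, from $Z^-$ to $A^-$, and from $A^+$ to $Z^+$. Let $R$ consist of $A^-\cup A^+$ and the vertices of the pairs of these networks. Then $|R|=O(N\rho^{1/8})$.

Apply Lemma~\ref{lem:lanes} to $R$ with $g=\lceil N/\rho\rceil$. Since $N/\rho\ge1$ and $n/g\le\rho^2$, we get $|I|=O(N\rho^{-3/4})\le N/6$. Altogether we have used $O(N\rho^{3/8}\log\rho)\le N\rho^{1/2}$ new vertices. Put $B^-=Z^-\cup I$ and $B^+=Z^+\cup J$.

Given the $N$ paths, choose two disjoint groups of $\lfloor N/2\rfloor$ of them. Use the first network to join the last vertices of one group to the first vertices of the other. This leaves $\lceil N/2\rceil$ paths. Use the other two networks to extend them back to $Z^-$ and on to $Z^+$. Finally apply Lemma~\ref{lem:lanes} with $R'$ the set of vertices of $R$ that are still uncovered.
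\end{proof}

\begin{lemma}\label{lem:switch}
We can build a \emph{switch}: a set of $O(\log^2n)$ new vertices, including four distinct vertices $a,a',b,b'$, which can be partitioned into a path from $a$ to $b$ and a path from $a'$ to $b'$, and also into a path from $a$ to $b'$ and a path from $a'$ to $b$.
\end{lemma}

\begin{proof}
Let $d=\lceil\log_2m\rceil$, and take an end of a spare arc as a root. Grow two trees from it, one for $d$ rounds and the other for $d+1$ rounds. In a round, each leaf gets one out-child, which gets two in-children. By $(*)$, the tail of some spare arc is dominated by a leaf of each tree. Keep the resulting closed walk and release the rest.

We obtain distinct vertices $x_i,y_i$, indexed modulo the even number $q=2d+2$, with arcs $x_iy_i$ and $x_iy_{i+1}$ for all $i$. For $1\le i\le q-2$, join $y_i$ to $x_{i+1}$ by Lemma~\ref{lem:connect}. With the arcs $x_iy_i$, these paths give a partition into a path from $x_0$ to $y_0$ and a path from $x_1$ to $y_{q-1}$. With the arcs $x_iy_{i+1}$, they give a path from $x_0$ to $y_{q-1}$ through the $x_i$ with $i$ even, and a path from $x_1$ to $y_0$ through the others.
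\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:absorb}]
Apply Lemma~\ref{lem:level} to $Q^-,Q^+$ with $N=N_0$, then to the resulting sets with $N=N'$, and so on. Stop when we reach sets $\{a_1,\dots,a_N\}$ of last vertices and $\{b_1,\dots,b_N\}$ of first vertices with $N<n/\log^3n$.

Build switches $S_1,\dots,S_{N-1}$, and fix one of the two partitions of each. For each $i$ use Lemma~\ref{lem:connect} to build a path $P_i$ from $a_i$ to $b_i$. This path runs through the second path of $S_{i-1}$ if $i>1$, and through the first path of $S_i$ if $i<N$. Let $\Lambda$ be the set of all vertices now in use.

Suppose that we are given $N_0$ paths as in (b). By Lemma~\ref{lem:level} we can turn them into $N$ paths from $\{b_i\}$ to $\{a_i\}$. Together with the $P_i$, these form disjoint cycles covering exactly the required vertices, and each cycle contains some $P_i$. Consider the switches in turn. If the two paths of $S_i$ lie on different cycles, change to the other partition of $S_i$, which merges those two cycles. At the end $V(P_i)$ and $V(P_{i+1})$ lie on the same cycle for every $i$, so there is only one cycle.

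It remains to check our two standing assumptions. We have
\[
|\Lambda|\le8N_0+\sqrt{nN_0}\sum_{i\ge0}0.7^{i/2}+O(n/\log n)\le\beta n,
\]
and the temporary trees never contain more than $O(m/\sigma)\le\beta n$ further vertices.

Finally we count children. A vertex receives at most five children in the network or switch that creates it. After that it is a terminal of at most five networks. The extreme case is a vertex of $B^\pm$ in Lemma~\ref{lem:level}, which is a terminal of at most one network at its own level, and of two forward and two backward networks at the next. A vertex which is a terminal of five networks was not created inside a network or switch. A vertex is also a terminal in Lemma~\ref{lem:connect} at most once, where it needs two children. So no vertex ever has more than $27$ children.
\end{proof}

\section{Local condition for Hamilton cycles}\label{sec:local}

Given a linear forest $F$ in $D$, call a vertex \emph{out-open} if no arc of $F$ leaves it, and \emph{in-open} if no arc of $F$ enters it. Vertices outside $F$ are both.

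\begin{lemma}\label{lem:extend}
Let $F$ be a linear forest in $D$ on a set $X$ of at most $48m$ vertices. Suppose that every set $U$ of at most $2m$ out-open vertices has at least $8|U|$ out-neighbours outside $X$, and that the same holds for in-open vertices and in-neighbours. Then $D$ is Hamiltonian.
\end{lemma}

\begin{proof}
We first protect a set into which every small set expands. By Lemma~\ref{lem:sample}, take $Y_0\subseteq V\setminus X$ of size $N_0$ in which every $m$-set has at least $N_0/2$ neighbours of each kind. Let $E^+$ be a maximal set of at most $3m$ out-open vertices having at most $8|E^+|$ out-neighbours in $Y_0$. Then $|E^+|<m$. By maximality, every set $U$ of at most $2m$ out-open vertices outside $E^+$ has at least $8|U|$ out-neighbours in $Y_0$.

By Hall's theorem we can give each vertex of $E^+$ eight private out-neighbours outside $X$. Do the same for in-open vertices, and let $Y_1$ consist of $Y_0$ and the at most $16m$ vertices so chosen. By looking at the larger of $U\cap E^+$ and $U\setminus E^+$, we see that
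\begin{equation}\label{eq:protect}
|N^+(U)\cap Y_1|\ge4|U|\quad\text{for every set $U$ of at most $2m$ out-open vertices}.
\end{equation}
The same holds for in-open vertices and in-neighbours. Apply Lemma~\ref{lem:absorb} with $Y=X\cup Y_1$ to obtain $\Lambda$, $Q^-$ and $Q^+$.

Let $J^+$ be a maximal set of at most $2m$ out-open vertices outside $\Lambda$ having at most $|J^+|$ out-neighbours in $Q^+$. By Lemma~\ref{lem:absorb}(a), $|J^+|<m$. Any set of at most $N_0$ out-open vertices outside $\Lambda\cup J^+$ can be matched into $Q^+$. Indeed, Hall's condition holds for sets of size at most $m$ by maximality, and for larger sets by (a). Define $J^-$ symmetrically.

\emph{Covering $J^+$ and $J^-$.} By \eqref{eq:protect} and Hall's theorem, we can assign two out-neighbours in $Y_1$ to each vertex of $J^+$, and two in-neighbours in $Y_1$ to each vertex of $J^-$, so that all the assigned vertices are distinct. Call $v$ the parent of the vertices assigned to it. The cycles of the parent map are disjoint, and we cancel one assignment on each. This leaves a rooted forest in which the vertices of $X$ are roots, and at least one vertex of each assigned pair remains.

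Go through this forest with parents first, adding arcs to $F$. If $v\in J^+$ has no outgoing arc yet, add the arc to an out-neighbour assigned to $v$. If $v\in J^-$ has no incoming arc yet, add the arc from an in-neighbour assigned to $v$. All in-degrees and out-degrees stay at most $1$. No cycle is formed, since the paths of $F$ meet the rooted forest only in roots. We obtain a linear forest $F_1\supseteq F$ outside $\Lambda$ with at most $50m$ arcs. In it every vertex of $J^+$ has an outgoing arc and every vertex of $J^-$ has an incoming arc.

\emph{Covering the rest.} Let $F_2\supseteq F_1$ be a linear forest on $V\setminus\Lambda$ with as few paths as possible. Suppose that it has more than $N_0$ paths. The $m$ shortest of them contain at most $mn/N_0\le\eps n/4$ vertices. Let $U_1$ be the set of their last vertices and $U_2$ the set of their first vertices, and let $W$ be the vertex set of the other paths.

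By minimality, each out-neighbour of $U_1$ in $W$ is the head of an arc of $F_2$, and each in-neighbour of $U_2$ in $W$ is the tail of one. There are at least $(\frac12+\frac\eps2)n$ vertices of each sort. So at least $\eps n$ arcs $xy$ of $F_2$ inside $W$ have $y\in N^+(U_1)$ and $x\in N^-(U_2)$. Choose one which is not in $F_1$, and replace it by arcs $u_1y$ and $xu_2$ with $u_i\in U_i$. Whether or not $u_1$ and $u_2$ lie on the same path, we get a linear forest with fewer paths. This is a contradiction.

So $F_2$ has at most $N_0$ paths. Their last vertices are out-open and avoid $J^+$, and their first vertices are in-open and avoid $J^-$. Extend them by matchings to disjoint paths from $Q^-$ to $Q^+$. While there are fewer than $N_0$ paths, (a) provides a further disjoint arc from $Q^-$ to $Q^+$, which we add as a new path. Now (b) gives a Hamilton cycle.
\end{proof}

We now fix the constant in our theorems. Given $\eps$, let $\gamma_0$ be the constant of Section~\ref{sec:networks} for $\eps/2$, and keep the notation $m=\lfloor\gamma_0n\rfloor$. Choose $\gamma\le\gamma_0$ so small that $\gamma n\ge1$ makes $n$ large enough for Lemma~\ref{lem:extend}.

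Let $G,k,s,t$ be as in Theorem~\ref{thm:disjoint}, so that $ks\le m$, and put $b=10+2k$. Call a vertex set $B$ a \emph{residue} if $|B|<s$, $|N[B]|\le b|B|$, and
\begin{equation}\label{eq:residue}
|N[U]\setminus N[B]|>b|U|\quad\text{for all }U\subseteq V(G)\setminus B\text{ with }1\le|U|\le s.
\end{equation}

\begin{lemma}\label{lem:residue}
The graph $G$ has a residue. For any residue $B$, the graph $G$ has $k$ edge-disjoint Hamilton cycles if and only if it has $k$ edge-disjoint linear forests in each of which every vertex of $B$ has degree $2$.
\end{lemma}

\begin{proof}
Start with $B=\emptyset$, and repeatedly add to $B$ a set $U$ violating \eqref{eq:residue}. After each step $|B|<2s$ and $|N[B]|\le b|B|\le24m$. A set of at least $s$ vertices has $|N[B]|>n-t>n/2$, so in fact $|B|<s$ throughout. Thus the process ends at a residue.

The forests are clearly necessary. Conversely, let $F_1,\dots,F_k$ be such forests. Delete their edges not meeting $B$, and regard each as a forest on $X=N[B]$. Suppose that we have found edge-disjoint Hamilton cycles $H_1,\dots,H_{i-1}$ which avoid the edges of $F_i,\dots,F_k$. Let $G_i$ be obtained from $G$ by deleting the edges of these cycles and of $F_{i+1},\dots,F_k$. Each vertex loses at most $2k$ edges.

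Regard $G_i$ as a digraph with both arcs for each edge, and orient the paths of $F_i$. Every $s$ vertices have at least $n-s-t-2ks\ge(\frac12+\frac\eps2)n$ neighbours in $G_i$, so $G_i$ is $(m,\eps/2)$-broad. Let $U$ be a set of at most $2m$ vertices which are all out-open or all in-open. Then $U$ avoids $B$. If $|U|\le s$, then by \eqref{eq:residue} it has at least $(b-1-2k)|U|\ge8|U|$ neighbours in $G_i$ outside $X$. If $|U|>s$, it has at least $n/2-|X|\ge16m$. So Lemma~\ref{lem:extend} gives a Hamilton cycle $H_i$ of $G_i$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:disjoint}]
Only sufficiency needs proof. Take a residue $B$ and a vertex $w\notin N[B]$. Since $|B|+1\le s$, there are $k$ edge-disjoint cycles each containing $B\cup\{w\}$. Deleting $w$ from each gives the forests in Lemma~\ref{lem:residue}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:digraph}]
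Again let $b=10+2k$. For sets $B^+$ and $B^-$ write
\[
X=B^+\cup B^-\cup N^+(B^+)\cup N^-(B^-).
\]
Choose a maximal pair with $|B^+|\le2s$, $|B^-|\le2s'$ and $|X|\le b(|B^+|+|B^-|)$. Then $|X|\le48m$, so the two hole conditions give $|B^+|<s$ and $|B^-|<s'$. By maximality, every set $U$ of at most $s$ vertices outside $B^+$ has at least $(b-1)|U|$ out-neighbours outside $X$. The same holds for $s'$, $B^-$ and in-neighbours.

Take $w\notin X$ and $k$ arc-disjoint cycles each containing $B^+\cup B^-\cup\{w\}$. Let $F_i$ consist of the arcs of the $i$th cycle which leave a vertex of $B^+$ or enter a vertex of $B^-$. These arcs lie in $X$ and so miss $w$. Hence $F_i$ is a linear forest on $X$, whose out-open vertices avoid $B^+$ and whose in-open vertices avoid $B^-$. Now find the Hamilton cycles one at a time by Lemma~\ref{lem:extend}, exactly as in the proof of Lemma~\ref{lem:residue}.
\end{proof}

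\begin{proof}[Proof of Theorem~\ref{thm:posa}]
Let $B$ be a residue for $k=1$. Call a spanning linear forest of $G$ optimal if it maximises the sum of the degrees of the vertices of $B$. Let $F$ be optimal. By Lemma~\ref{lem:residue} we may suppose, for a contradiction, that some $x_0\in B$ has degree at most $1$ in $F$. We use P\'osa's rotations.

Consider pairs $(F',x)$ where $F'$ is optimal and $x\in B$ has degree at most $1$ in $F'$. Let $xy$ be an edge of $G$ not in $F'$. By optimality $F'+xy$ is not a linear forest. So there is an edge $yz$ of $F'$ for which $F''=F'+xy-yz$ is one. Optimality forces $z\in B$, and then $(F'',z)$ is another such pair. Let $R\subseteq B$ be the set of second coordinates of the pairs that can be reached from $(F,x_0)$ by these moves.

Suppose that $y\in N(R)$ has no $F$-neighbour in $R$. The first move to change the edges at $y$ would delete an edge of $F$ from $y$ to $R$, so there is no such move. But $y$ is adjacent in $G$ to some $x\in R$, and adding $xy$ at a reachable pair $(F',x)$ is such a move. This contradiction shows that every vertex of $N(R)$ has an $F$-neighbour in $R$. Since $x_0\in R$ has degree at most $1$ in $F$, we get $|N(R)|\le2|R|-1$. As $|R|<s$, this contradicts the hypothesis.
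\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:degree}]
Choose $s\le t$ with $s+t-1=\bh(G)$ such that $G$ has no $(s,t)$-bipartite-hole, and let $B$ be a residue. We build the $k$ forests of Lemma~\ref{lem:residue} in turn, joining each vertex of $B$ to two vertices outside $B$.

When we come to $x\in B$, the number of unused edges from $x$ to $V(G)\setminus B$ is at least
\[
\delta(G)-(s-2)-2(k-1)\ge s+1 .
\]
At most $s-2$ vertices outside $B$ have degree $2$ in the current forest. So at least three of these edges lead to vertices of degree at most $1$. Two of those vertices lie in different components, and we join $x$ to them.
\end{proof}

\section{Application to sparse random graphs}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Write $q=1-p$. A given vertex is isolated with probability $q^{n-1}$, which gives the lower bound.

For the upper bound take $\eps=\frac14$, $s=\lfloor\gamma n/k\rfloor$, $t=\lfloor n/4\rfloor$ and $b=10+2k$. Suppose that there is no $(s,t)$-bipartite-hole, and that $|N[U]|>b|U|$ whenever $1\le|U|\le s$. Then the empty set is a residue, and Lemma~\ref{lem:residue} gives the $k$ cycles.

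A hole exists with probability at most $4^nq^{st}$. This is at most $q^n$ for large $n$, since $st=\Theta(n^2/k)$ and $pn/k\to\infty$. A set $U$ of size $u\le s$ with $|N[U]|\le bu$ exists with probability at most $(n^bq^{n-bu})^u$. By assumption $n^b=q^{-o(n)}$. So the term $u=1$ is $q^{(1-o(1))n}$. Since $bs\le n/4$, the terms with $u\ge2$ sum to at most $q^n$.
\end{proof}

\section{Complexity of deciding Hamiltonicity}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
If $s>\gamma n$, use the algorithm of Held and Karp \cite{HK}, which runs in time $2^nn^{O(1)}$. Otherwise we find a residue for $k=1$ and $b=12$, starting from $B=\emptyset$.

Split the vertices into $200s$ nearly equal parts, and call a union of $s$ parts a window. There are $2^{O(s)}$ windows, each has at most $n/100$ vertices, and every set of at most $s$ vertices lies in one. For each window $W$, minimise
\[
|N[U]\setminus N[B]|-12|U|
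\]
over non-empty sets $U\subseteq W\setminus B$. Once a vertex of $U$ is fixed, this is a minimum cut problem. If the minimum is at most $0$, add the minimiser to $B$. The new set satisfies $|N[B]|\le12|B|<n/2$, so it still has fewer than $s$ vertices. After fewer than $s$ additions no window gives such a set, and $B$ is a residue.

If $B$ is empty then $G$ is Hamiltonian. Otherwise take $G[N[B]]$, make $N(B)$ a clique, and add one new vertex joined to all of $N(B)$. This graph is Hamiltonian exactly when $G$ has a linear forest in which every vertex of $B$ has degree $2$. By Lemma~\ref{lem:residue}, that happens exactly when $G$ is Hamiltonian. The new graph has at most $12s$ vertices, so we finish with the algorithm of Held and Karp.
\end{proof}

In particular, given $a\ge\bh(G)$, we can decide Hamiltonicity in time $2^{O(a)}n^{O(1)}$. Every graph satisfies the hypothesis of Theorem~\ref{thm:algorithm} with $s=n$. So the factor $2^{O(s)}$ cannot be improved to $2^{o(s)}$ unless the Exponential Time Hypothesis fails \cite{IPZ}.

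\section{Concluding remarks}

We have shown that a non-Hamiltonian graph has either a bipartite hole of size $(s,\lfloor(\frac12-\eps)n\rfloor)$ or a set of $s$ vertices on no common cycle, for every $s$ up to a small linear function of $n$. Our constant $\gamma$ is extremely small, and we made no attempt to optimise it.

Theorem~\ref{thm:main} does not recover Theorem~\ref{thm:MY} when $s$ exceeds $\gamma n$ or $t$ is close to $n/2$ or larger. It would be good to remove $\eps$. Is there a constant $C$ such that the conclusion of Theorem~\ref{thm:main} holds whenever $t\le n/2-C(s-1)$? For $s=1$ this is exactly Dirac's theorem. We would also like to know the least constant $K$ in the first part of Corollary~\ref{cor:all}.

\end{document}
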